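# The overhang threshold for elastic curves adhering to periodic substrates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miura studied elastic curves adhering to a periodic graph substrate, with bending length $\varepsilon$ and adhesion coefficient $\alpha\in(0,1)$. He found overhanging global minimizers for $\alpha<1/3$. We show that they exist for every $\alpha\in(0,1)$, and we determine the threshold in $\varepsilon$ up to an absolute constant factor: it is $\exp(-\pi/\sqrt{8(1-\alpha)})$. We also show that, over substrates of slope at most $1/12$, minimizers are graphs for all $\varepsilon$ and $\alpha$. This answers a question of Miura.

## 1. Introduction

Let $\psi:\mathbb R\to\mathbb R$ be continuous and $1$-periodic. An *admissible curve* is a unit-speed curve $\gamma=(x,y)\in H^2_{\rm loc}(\mathbb R;\mathbb R^2)$ with $y\ge\psi(x)$ and $\gamma(s+L)=\gamma(s)+(1,0)$ for some $L>0$. Self-intersections are allowed. For $\varepsilon>0$ and $0<\alpha<1$, set
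$$
E[\gamma]=\int_0^L\big(\varepsilon^2\kappa^2+\Theta(\gamma)\big)\,ds,\qquad 
\Theta=\begin{cases}1&\text{if }y>\psi(x),\\ \alpha&\text{if }y=\psi(x).\end{cases}
$$
"Minimizer" means global minimizer. One always exists [1, Theorem 2.1]. A curve is a *graph* if $x'>0$ everywhere, and it *overhangs* if $x'<0$ somewhere.

### Previous results

Miura [1] proved the following.

* If $\alpha<1/3$ and $\varepsilon<(1-3\alpha)/(20\pi)$, there is a smooth $\psi$ for which every minimizer overhangs. This is the full parameter range of his main result, Theorem 4.4.
* If $\varepsilon\ge\pi^{-1}\sqrt{(1-\alpha)/\alpha}$, every minimizer is a graph, for every $\psi$ (Theorem 3.3).
* If $\|\psi''\|_\infty^2\le 8\pi^2/(8/\alpha+1/\varepsilon^2)$, every minimizer is a graph (Theorem 3.4).

He asked whether a bound on $\|\psi'\|_\infty$ or $\|\psi''\|_\infty$ independent of $\varepsilon$ and $\alpha$ forces minimizers to be graphs [1, §5.2]. He also asked whether minimizers can self-intersect [1, §5.3].

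To my knowledge these results have not been improved. The related adhesion problems in [2, 3, 4] are posed among graphs, and the non-graphical obstacle problems in [5, 6] have no adhesion.

### New results

Put
$$\varepsilon_*(\alpha)=\exp\Big(-\frac{\pi}{\sqrt{8(1-\alpha)}}\Big).$$

**Theorem 1.** *There are absolute constants $c,C>0$ and $\alpha_0<1$ such that the following hold for all $\alpha\in(0,1)$.*

1. *If $\varepsilon\le c\,\varepsilon_*(\alpha)$, there is a $C^\infty$ substrate $\psi$ for which every minimizer overhangs.*
2. *If $\varepsilon\ge C\varepsilon_*(\alpha)$, then for every continuous $\psi$ every minimizer is a graph.*
3. *If $\alpha\ge\alpha_0$, then for every $\varepsilon$ and every continuous $\psi$ every minimizer is embedded.*

**Theorem 2.** *If $\psi$ has Lipschitz constant at most $1/12$, every minimizer is a graph, for all $\varepsilon>0$ and $\alpha\in(0,1)$. In particular this holds if $\|\psi''\|_\infty\le1/6$.*

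Part 1 removes the restriction $\alpha<1/3$. Part 2 replaces the bound of order $\sqrt{1-\alpha}$ by an exponentially small one, and shows that part 1 is optimal up to the constant. We do not compute $c,C,\alpha_0$, and we do not claim that $1/12$ is optimal.

Both theorems also hold in the membrane class of [1, §5.3], the weak closure of the embedded curves. Indeed, the competitor used for part 1 is embedded, and in the other statements the unrestricted minimizers are embedded.

The exponent has a simple origin. In a valley, adhesion is favourable when $\alpha\cdot\text{arc}\le\text{chord}$, and the curves that turn fastest under this condition are logarithmic spirals. This is a geometric counterpart of the extremal role of the logarithm in the sharp John–Nirenberg inequality [7], which suggested our construction. No result of [7] is used.

### Conventions

We dilate by $1/\varepsilon$. From now on the period is $P=1/\varepsilon$ and the energy is $E=\int_0^L(\kappa^2+\Theta)\,ds$. Comparison with a horizontal line gives $\min E\le P$. Put
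$$\eta=\sqrt{2(1-\alpha)},\qquad\text{so that}\qquad 1/\varepsilon_*=e^{\pi/(2\eta)}.$$
The letters $c,C$ denote positive absolute constants, which may change. The tangent angle is $\theta$, so $\kappa=\theta'$. For an arc $\Gamma$, write $|\Gamma|$ for its length, $B(\Gamma)=\int_\Gamma\kappa^2$, and $W(\Gamma)=|\Gamma|+B(\Gamma)$.

Suppose $\gamma$ is a minimizer and $0<t-s\le L$. If $\Gamma$ is an $H^2$ arc in $\{y\ge\psi\}$ with the same endpoints and end tangents as $\gamma[s,t]$, then
$$\alpha(t-s)+B(\gamma[s,t])\le W(\Gamma).\tag{1}$$
We also use the Modica–Mortola inequality, as applied to elastic curves in [2, 8]: for $g\ge0$,
$$\int\big(\kappa^2+g(\theta)\big)\,ds\ge2\int\sqrt{g(\theta)}\,|\theta'|\,ds.\tag{2}$$

## 2. Proof of Theorem 1(1)

We first use a substrate with vertical walls, and smooth it in §2.5.

### 2.1 The substrate

Let $H\ge16$ and $0<R\le1/\eta$, to be chosen later. Define
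$$F(s)=0\quad(s\le H),\qquad F(s)=2\log\frac{1+\sqrt{s/H}}2\quad(s\ge H).$$
For $s>H$ we have $sF'(s)=q(s):=\sqrt{s/H}/(1+\sqrt{s/H})<1$. Define $S$ by $\eta F(S)=\pi/2$. Then $He^{\pi/(2\eta)}\le S\le4He^{\pi/(2\eta)}$.

For $\Lambda\ge10S$ and $0\le s\le\Lambda$, set
$$\vartheta(s)=-\eta\big(F(S)-F(s)\big)_++\eta\big(F(S)-F(\Lambda-s)\big)_+,\qquad V(s)=(R,0)+\int_0^s(\cos\vartheta,\sin\vartheta).$$
The *valley* $V$ is convex and symmetric. It begins and ends with vertical walls of length $H$, and its middle is flat. For any $P\ge2R+10S$ we can choose $\Lambda$ so that $V(\Lambda)=(P-R,0)$.

Let $\Sigma$ be the $P$-periodic curve made of $V$ and the *cap* $\{x^2+y^2=R^2,\ y\ge0\}$. We will take $H\le C$, so the construction applies to every $P\ge Ce^{\pi/(2\eta)}$.

**Lemma 3.** *Let $\operatorname{Var}_I$ denote variance for normalized Lebesgue measure on an interval $I\subset[0,\Lambda]$. Then*
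$$\operatorname{Var}_I\vartheta\le\eta^2,\qquad \operatorname{Var}_{[0,\Lambda]}\vartheta\le\tfrac12\eta^2,\qquad \operatorname{Var}_{[0,\sigma]}\vartheta\le\eta^2\big(1-\tfrac12\sqrt{H/\sigma}\big)\quad(\sigma\ge H).$$

*Proof.* If $I$ meets both $[0,S]$ and $[\Lambda-S,\Lambda]$, then $|I|\ge8S$ and $\int_I\vartheta^2\le2\eta^2\int_0^S\log^2(S/s)\,ds=4\eta^2S$. So the variance is at most $\eta^2/2$.

Otherwise, by symmetry, let $I=[a,b]\subset[0,\Lambda-S]$. On $I$, $\vartheta$ is an $\eta q(b)$-Lipschitz function of $\log s$, and
$$\operatorname{Var}_{[a,b]}\log s=1-\frac{ab\log^2(b/a)}{(b-a)^2}\le1.$$
Finally, $q(b)^2\le q(b)\le1-\frac12\sqrt{H/b}$ for $b\ge H$. ∎

If $\bar\vartheta$ is the mean over $I$, then $\int_I\cos(\vartheta-\bar\vartheta)\ge|I|(1-\frac12\operatorname{Var}_I\vartheta)$. Hence
$$|V(s)-V(t)|\ge\alpha|s-t|,\qquad P\ge\alpha\Lambda+\eta^2\Lambda/4.\tag{3}$$

Put $n_u=(\cos u,\sin u)$ and $e_u=(\sin u,-\cos u)$. For $\sigma>H$, the tangent from $V(\sigma)$ to the cap gives a representation $V(\sigma)=Rn_\delta+\rho e_\delta$ with $0<\delta<\pi/2$ and $\rho>0$. For $\sigma=0$ put $\delta=\rho=0$.

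**Lemma 4.** *For $\sigma>H$ we have $\delta\le\eta\log(\sigma/H)$ and $\rho-R\delta\ge\alpha\sigma+\frac18\eta^2\sqrt{\sigma H}$.*

*Proof.* Put $a=\vartheta+\pi/2$ and
$$\Psi(u)=V(\sigma)\cdot e_u-Ru=R(\sin u-u)+\int_0^\sigma\cos(a(s)-u)\,ds.$$
The derivative $\Psi'(u)=V(\sigma)\cdot n_u-R$ decreases on $[0,\pi/2]$ and vanishes at $\delta$. So the maximum of $\Psi$ on this interval is $\rho-R\delta$.

Let $u_0=\min\{\eta F(\sigma),\pi/2\}\le\eta\log(\sigma/H)$. If $\sigma\le S$, then $a\le u_0$ on $[0,\sigma]$, so $\Psi'(u_0)\le0$. Thus $\delta\le u_0$ in all cases. The mean $\bar a$ of $a$ over $[0,\sigma]$ also lies in $[0,u_0]$. By Lemma 3,
$$\Psi(\bar a)\ge\alpha\sigma+\tfrac14\eta^2\sqrt{\sigma H}-\tfrac16R\eta^3\log^3(\sigma/H).$$
Now use $\log^3v\le12\sqrt v$ for $v\ge1$, together with $R\eta\le1$ and $H\ge16$. ∎

### 2.2 Curves that do not overhang

Let $\gamma$ be an admissible curve above $\Sigma$ with $x'\ge0$. It is injective, and $|\theta|\le\pi/2$. If it misses $V$, its contact length is at most $\pi R$, so by (3)
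$$E[\gamma]\ge\alpha\Lambda+\eta^2\Lambda/4-\pi R.\tag{4}$$

Otherwise let $V(\sigma_+)$ and $V(\Lambda-\sigma_-)$ be its first and last points on $V$. Since $x'\ge0$, a curve that touches a wall passes through the top of that wall. So each $\sigma_\pm$ is either $0$ or larger than $H$. Let $\rho_\pm,\delta_\pm$ be the corresponding numbers.

Let $\Gamma$ be the arc of $\gamma$ that passes over the cap from $V(\Lambda-\sigma_-)-(P,0)$ to $V(\sigma_+)$. Its contact length is at most $\pi R$. If $\sigma_+=0$, it ends with $\theta=-\pi/2$. If $\sigma_-=0$, it starts with $\theta=\pi/2$.

By (3), the function $V(s)\mapsto\alpha s$ extends to a $1$-Lipschitz function $f$ on the plane. We have $|(f\circ\gamma)'|\le1$ a.e., and $|(f\circ\gamma)'|=\alpha$ a.e. on $\{\gamma\in V\}$. Integrating between the first and last points on $V$ gives
$$E[\gamma]\ge\alpha(\Lambda-\sigma_--\sigma_+)+W(\Gamma)-(1-\alpha)\pi R.\tag{5}$$

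We now choose $R,H$ and an embedded curve $\hat\gamma$ above $\Sigma$ such that
$$E[\hat\gamma]<\inf\{E[\gamma]:\ x'\ge0\}.\tag{6}$$

### 2.3 Small $\eta$

Let $E_0=\alpha(\Lambda+\pi R)+\pi/R$. Since $B(V)\le2\eta^2/H$, we have $E[\Sigma]\le E_0+\eta^2/8$.

*The competitor.* For $R\ge2$, write $\Sigma$ near $(R,0)$ as $x=R+u_R(t)$, where $t=-y\in[-1,1]$. As $R\to\infty$, $Ru_R\to-\frac12\min\{t,0\}^2$ in $W^{2,\infty}$. Replace $u_R$ by $u_R+w/R$, where $0\le w\in C_c^\infty(-1,1)$. The resulting change $\Delta W$ satisfies
$$R^2\Delta W\longrightarrow-2w'(0)+\int_{-1}^0w+\int_{-1}^1\big(w''^2+\tfrac12w'^2\big).$$
Choose $w$ with $2w'(0)>\int_{-1}^0w$, and multiply it by a small constant so that the limit is negative. This gives absolute constants $c_0>0$ and $R_0\ge2$ such that $\Delta W\le-c_0/R^2$ for $R\ge R_0$.

Fix $K\ge1$ with $c_0K^2\ge2$, and put $\eta_1=1/(KR_0)$. For $\eta\le\eta_1$ choose
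$$R=\frac1{K\eta},\qquad H=32K^2.$$
The modified curve $\hat\gamma$ loses contact length less than $3$. Therefore
$$E[\hat\gamma]\le E_0+\tfrac18\eta^2+\tfrac32\eta^2-2\eta^2<E_0.$$

*The lower bound.* We show that $E[\gamma]\ge E_0$ whenever $x'\ge0$. If $\gamma$ misses $V$, this follows from (4), because $\Lambda\ge10He^{\pi/(2\eta)}\ge6H\eta^{-3}$ gives $\eta^2\Lambda/4\ge3\pi R$.

Otherwise, cut $\Gamma$ at a point of polar angle $\pi-\delta_-$ and at a later point of polar angle $\delta_+$. If $\sigma_\pm=0$, take the corresponding cut at the endpoint. Write the tangent angles at the cuts as $\pi/2-\delta_--\zeta_-$ and $-\pi/2+\delta_++\zeta_+$. Thus $\zeta_\pm=0$ if $\sigma_\pm=0$.

The middle part avoids the open disc of radius $R$ about the origin, so its length is at least $R(\pi-\delta_--\delta_+)$. Since $\kappa^2+1\ge-2\kappa/R+1-R^{-2}$, it has
$$W\ge(R+R^{-1})(\pi-\delta_--\delta_+)-2(\zeta_-+\zeta_+)/R.$$

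Suppose $\sigma_+>0$, and put $\omega=\delta_+-\pi/2$. On the last part, $\int\cos(\theta-\omega)=\rho_+$ and $\int\sin(\theta-\omega)\le0$. As $\theta-\omega<\pi$, we must have $\theta\le\omega$ somewhere on it. By (2) with $g=1-\cos(\theta-\omega)$, this part has
$$W\ge\rho_++\tfrac13\max\{\zeta_+,0\}^2\ge\rho_++2\zeta_+/R-3/R^2.$$
The first part is symmetric. Adding the three bounds,
$$W(\Gamma)\ge\pi R+\frac\pi R+\sum_{\sigma_\pm>0}\Big(\rho_\pm-R\delta_\pm-\frac{\delta_\pm}R-\frac3{R^2}\Big).$$
By Lemma 4, $\delta/R+3/R^2\le4K^2\eta^2\sqrt{\sigma/H}=\frac18\eta^2\sqrt{\sigma H}$, and so each summand is at least $\alpha\sigma_\pm$. Now (5) gives $E[\gamma]\ge E_0$. This proves (6).

### 2.4 The range $\eta>\eta_1$

Here we use the thin-needle mechanism of [1]. Take $R=1/10$ and $H=128/\eta_1^2$.

Let $\hat\gamma$ follow $V$ and pass over the cap along three successively tangent unit circles, with centres $(-1-R,0)$, $(0,\sqrt{4-(1+R)^2})$ and $(1+R,0)$. The three arcs have total length $\pi+4\arccos\frac{1+R}2<7\pi/3$. Hence
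$$E[\hat\gamma]\le\alpha\Lambda+\eta^2/8+14\pi/3<\alpha\Lambda+15.$$

Now let $x'\ge0$. If $\gamma$ misses $V$, or if some $\sigma_\pm>0$, then
$$E[\gamma]\ge\alpha\Lambda+\eta^2H/8-\pi R>\alpha\Lambda+15.$$
This follows from (4) in the first case. In the second it follows from (5), Lemma 4 and $|\Gamma|\ge\rho_-+\rho_+$. If $\sigma_-=\sigma_+=0$, then $\int_\Gamma\cos\theta=2R$, and Cauchy–Schwarz gives
$$2R\,B(\Gamma)\ge\Big(\int_{-\pi/2}^{\pi/2}\sqrt{\cos\theta}\,d\theta\Big)^2\ge4.$$
So $B(\Gamma)\ge20$, and again $E[\gamma]>\alpha\Lambda+15$. This proves (6).

### 2.5 Smoothing

For large $n$, the map $\Phi_n(x,y)=(x-n^{-1}y\sin(2\pi x/P),\,y)$ is a diffeomorphism of a horizontal strip containing $\Sigma$ and $\hat\gamma$. Along $\Sigma$ we have $y'\sin(2\pi x/P)\le0$, with strict inequality where $x'=0$. So $\Phi_n(\Sigma)$ is the graph of a periodic, piecewise smooth $C^{1,1}$ function $g_n$.

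Let $\psi_n$ be a mollification of $g_n$. Let $\hat\gamma_n$ be the image of $\Phi_n(\hat\gamma)$ under $(x,y)\mapsto(x,y+\psi_n(x)-g_n(x))$. These maps preserve contact and embeddedness. As the mollification scale tends to zero, $\psi_n-g_n\to0$ in $C^1$, and its second derivative tends to zero boundedly outside a discrete set. So we can arrange that $E_{\psi_n}[\hat\gamma_n]\to E[\hat\gamma]$ and that the graphs of $\psi_n$ converge to $\Sigma$.

Suppose that for infinitely many $n$ some non-overhanging $\gamma_n$ satisfies $E_{\psi_n}[\gamma_n]\le E_{\psi_n}[\hat\gamma_n]$. By (6), $E[\hat\gamma]<P$, so these curves eventually touch their substrates. Their lengths and bending energies are bounded. In constant-speed parametrization, a subsequence converges weakly in $H^2$ and in $C^1$ to a non-overhanging curve $\gamma$ above $\Sigma$. Weak lower semicontinuity and Fatou's lemma give $E[\gamma]\le E[\hat\gamma]$, contradicting (6).

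Hence every minimizer for $\psi_n$ overhangs when $n$ is large. ∎

## 3. Taut strings

Let $Z=\{y\le\psi(x)\}$. For $A,A'\in\{y\ge\psi\}$, the *taut string* $\tau$ is the graph of the least concave function that joins $A$ to $A'$ and lies above $\psi$. If the abscissas agree, $\tau$ is the segment $AA'$. Put $d(A,A')=|\tau|$.

**Lemma 5.**

(a) *For every norm $N$, $\tau$ minimizes $\int N(\Gamma')$ among paths $\Gamma$ from $A$ to $A'$ in $\{y\ge\psi\}$. In particular, $d$ is the geodesic distance in this set.*

(b) *If $A,A'$ have distance at least $2$ from $Z$, they are joined in $\{y\ge\psi\}$ by a $C^{1,1}$ arc $\tau_1$ with $W(\tau_1)\le d(A,A')+2\pi$. This arc is straight wherever its distance from $Z$ exceeds $1$.*

*Proof.* (a) Let $n_u=(\cos u,\sin u)$ with $0\le u\le\pi$. Along $\tau$, the function $z\cdot n_u$ increases to its maximum $h(u)$ and then decreases. The maximum is attained at $A$, at $A'$, or at a point of $Z$. Every competing path passes through or above that point. So $\tau$ minimizes $\int|\Gamma'\cdot n_u|$ for each $u$. Every planar norm has the form $N(v)=\int|v\cdot n_u|\,d\nu(u)$ with $\nu\ge0$, which proves (a).

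For the Euclidean norm, $d\nu=du/2$, and we obtain
$$|\tau|=\int_0^\pi\Big(h(u)-\tfrac12(A+A')\cdot n_u\Big)du.\tag{7}$$

(b) Let $\tau_1$ be the taut string over the closed $1$-neighbourhood $Z_1$ of $Z$. It is concave and straight off $Z_1$. At each of its points on $Z_1$, a unit disc touches it from below. Hence it is $C^{1,1}$ with $-1\le\kappa\le0$, and $B(\tau_1)\le\int|\kappa|\le\pi$.

Consider $z\in Z_1$ in the vertical strip between $A$ and $A'$. Choose $z'\in Z$ with $|z-z'|\le1$. If $z'$ is in the strip, then $z'\cdot n_u\le h(u)$. If it is outside, say beyond $A$, then it is lower than $A$, because $\operatorname{dist}(A,Z)\ge2$. Its horizontal projection onto the strip then lies directly below $A$ and within distance $1$ of $z$. In both cases $z\cdot n_u\le h(u)+1$. Formula (7), applied to both strings, gives $|\tau_1|\le|\tau|+\pi$. ∎

## 4. Minimizers for weak adhesion

In this section $\gamma$ is a minimizer that is not a graph, and $\eta\le\eta_0$ for a sufficiently small absolute constant $\eta_0$.

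From $\alpha L+B(\gamma[0,L])\le P$ we get
$$\int_0^L(\kappa^2+1-\cos\theta)\,ds\le(1-\alpha)L\le\eta^2P.$$
The function $\cos\theta$ vanishes somewhere and has mean $P/L\ge1/2$. By (2), the left side is at least $c$. Consequently
$$P\ge c\eta^{-2},\qquad L-P\le\eta^2P,\qquad x(t)-x(s)\ge P-(L-P)\ge P/2\ \text{ if }t-s\ge L.\tag{8}$$

Let $U$ be the component of $\mathbb R^2\setminus\gamma$ that contains all sufficiently high points. Then $\overline U\subset\{y\ge\psi\}$.

**Lemma 6.** *For every $s$ and every $r\in[2,1/\eta]$, there are an open disc $D\subset U$ of radius $r$ and parameters $s_-\le s\le s_+$ such that $\gamma(s_\pm)\in\partial D$ and $W(\gamma[s_-,s_+])\le Cr$.*

*Proof.* Let $G$ be the upper component of $\{\operatorname{dist}(\cdot,\gamma)>r\}$. Since $\{\operatorname{dist}(\cdot,\gamma)\le r\}$ is connected, so is $\mathbb R^2\setminus G$. The plane is unicoherent: two closed connected sets that cover it have connected intersection. Hence $\partial G$ is connected.

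The points of $\partial G$ at distance $r$ from $\gamma(-\infty,s]$ form a closed set, as do those at distance $r$ from $\gamma[s,\infty)$. These sets cover $\partial G$, and both are nonempty by periodicity. We take a common point as the centre of $D$.

By (8), $s_+-s_-<L$. Starting from any tangent vector of $\partial D$, one can reach the centre with any prescribed direction at cost $W\le Cr$: follow $\partial D$, and then a semicircle of radius $r/2$. Join $\gamma(s_-)$ to $\gamma(s_+)$ by two such paths and apply (1). ∎

**Lemma 7.** *For $0\le t-s\le L$,*
$$\alpha(t-s)+B(\gamma[s,t])\le d(\gamma(s),\gamma(t))+C.$$
*In particular, $B(\gamma[s,t])\le C$ if $t-s\le1/\eta$.*

*Proof.* Apply Lemma 6 with $r=2$ at $s$ and at $t$, obtaining discs with centres $A,A'$. The arcs $\gamma[s_-,s_+]$ and $\gamma[t_-,t_+]$ have $W\le C$. This suffices if $s_+\ge t_-$.

Otherwise, compare $\gamma[s_+,t_-]$ with the path that goes to $A$ inside the first disc, follows $\tau_1$ to $A'$, and goes to $\gamma(t_-)$ inside the second disc. This path has $W\le d(A,A')+C\le d(\gamma(s),\gamma(t))+C$. ∎

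**Lemma 8.** *$\gamma$ is embedded.*

*Proof.* Suppose $\gamma(a)=\gamma(b)$ with $a<b$. By (8) and Lemma 7, $b-a\le C$.

*The loop has $W>7.8$.* (The optimal loop is determined in [9]; a rough bound is enough here.) Parametrize the loop proportionally to arclength on $[0,1]$. Its unit tangent has mean zero, so it equals $\sum_{j\ge1}a_j\sqrt2\cos(j\pi u)$, where $\sum|a_j|^2=1$ and $|a_1|\le2\sqrt2/\pi$. Hence
$$(b-a)\,B(\gamma[a,b])\ge\pi^2(4-3|a_1|^2)\ge4\pi^2-24,$$
and $W(\gamma[a,b])\ge2\sqrt{4\pi^2-24}>7.8$.

We now remove the loop at a cost close to $2\pi$. Fix a large $h$, and put $m=h^3$ and $r=h^6$. Below, $o(1)$ refers to $\eta\to0$ with $h$ fixed, uniformly in $\gamma$ and $\psi$.

*Leaving and rejoining the curve.* By Lemma 7 and the pigeonhole principle, $[a-1/\eta,a]$ contains an interval of any prescribed length, depending only on $h$, on which $B=o(1)$. On that interval $\theta$ oscillates by $o(1)$.

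Apply Lemma 6 with radius $r$ at three parameters spaced $2m$ apart, far from the ends of this interval. In each case the two contact parameters differ by $o(1)$, because the chord between the contact points makes an angle $o(1)$ with the circle. Two of the three discs lie on the same side of this nearly straight arc. They touch it at parameters $s<s'\le a$ with $m\le s'-s\le5m$.

Let $A$ be obtained by moving $\gamma(\frac{s+s'}2)$ a distance $2h$ along the normal towards that side. For large $h$ we have $9m^2+(r-2h)^2<(r-h)^2$. So both discs contain the disc of radius $h$ about $A$. Also
$$|A-\gamma(s')|\le\tfrac12(s'-s)+C/h+o(1).$$
Inside the first disc we can leave $\gamma(s)$ tangentially along a unit circle, turn by $O(h/m)$, and then go straight to $A$. The cost $W$ of this path obeys the same bound.

Construct $b\le t'<t$ and $A'$ in the same way after the loop. Then $t-s\le2/\eta+C<L$. Following $\gamma[s',t']$ but skipping the loop gives
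$$d(A,A')\le\tfrac12(s'-s)+(t'-s')-(b-a)+\tfrac12(t-t')+C/h+o(1).$$
Lemma 7 on $[s,t]$ also gives $d(A,A')\ge m-C$. Join $\gamma(s)$ to $A$, follow $\tau_1$ to $A'$, and continue to $\gamma(t)$. Ignoring its corners at $A$ and $A'$, this path has
$$W\le(t-s)-(b-a)+2\pi+C/h+o(1).$$

*Rounding the corners.* Each corner has two straight legs of length $h/2$, inside a disc of radius $h$ that lies above the substrate. If the turning angle is at most $\pi/2$, replace the legs by the inscribed circular arc. This is shorter and has $B\le\pi/h$. Otherwise the far ends of the legs are within $h/\sqrt2$ of each other. They can then be joined inside the disc, with the correct tangents, at cost $W\le h/\sqrt2+C\le h$.

Since $(1-\alpha)(t-s)=o(1)$, inequality (1) now yields $W(\gamma[a,b])\le2\pi+C/h+o(1)$. This is a contradiction for $h$ large and $\eta_0$ small. ∎

Graphs are embedded, so Lemma 8 proves **Theorem 1(3)**. It also shows that $U$ lies on the left of $\gamma$.

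**Lemma 9.** *There is an absolute constant $M\ge1$ such that, in Lemma 6 with $r=1/\eta$, we have $s_+-s_-\le M$, and $\theta$ oscillates by at most $M\eta$ on $[s_-,s_+]$.*

*Proof.* Assume $s_-<s_+$. Let $\omega\in(0,2\pi)$ be the angle of the counterclockwise arc of $\partial D$ from $\gamma(s_-)$ to $\gamma(s_+)$.

The chord between these points cuts off a bounded Jordan domain from $U$. Its positively oriented boundary is $\gamma[s_-,s_+]$ followed by the chord. So this domain contains the circular segment bounded by the chord and the counterclockwise arc. That segment is convex, and comparing perimeters gives $s_+-s_-\ge r\omega$.

Inside $\overline D$, join the two points by an arc of radius $r/2$ and angle $\omega/2$, a segment of length $r\sin(\omega/2)$, and a second such arc. By (1),
$$\alpha r\omega\le\alpha(s_+-s_-)+B(\gamma[s_-,s_+])\le\frac{r\omega}2+r\sin\frac\omega2+\frac{2\omega}r\le r\omega\,(1-c\omega^2+2\eta^2).$$
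Hence $\omega\le C\eta$. It follows that $s_+-s_-\le C$ and $B(\gamma[s_-,s_+])\le C\eta^2$. Cauchy–Schwarz bounds the oscillation. ∎

**Lemma 10.** *After shifting the parameter, and possibly reflecting $x$ and reversing the parameter, there is $t_*\in(0,L]$ with the following properties.*

* *A disc of radius $1/\eta$ in $U$ touches $\gamma$ at $\gamma(0)$, and $\theta(0)\in[-\pi/2,-\pi/2+M\eta]$.*
* *On $(0,t_*)$ we have $|\theta|<\pi/2$ and $y<y(0)$.*
* *$y(t_*)=y(0)$ and $x(t_*)-x(0)\le P$.*

*Proof.* Let $\ell(\xi)$ be the height of the lowest point of $\gamma$ on the line $x=\xi$. The function $\ell$ is periodic and lower semicontinuous. Let $G$ be the set of $\xi$ for which the tangent at this lowest point is not vertical.

Since $\gamma$ is properly embedded, $G$ is open, and over each interval in $G$ the graph of $\ell$ is a subarc of $\gamma$. This subarc is traversed from left to right, because the points below it are not in $U$. As $\gamma$ is not a graph, $G\ne\mathbb R$.

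Let $\xi_0$ minimize $\ell$ on $\mathbb R\setminus G$. Put $\ell_0=\ell(\xi_0)$ and $\gamma(s)=(\xi_0,\ell_0)$. The set $\{\ell<\ell_0\}\subset G$ is open and periodic. The branch of $\gamma$ leaving $\gamma(s)$ downwards projects into this set. So $\xi_0$ is an endpoint of one of its components, say the left endpoint. That component has length at most $P$.

The subarc over this component lies below height $\ell_0$, and both its endpoints have height exactly $\ell_0$. It starts at $\gamma(s)$ with $\theta(s)=-\pi/2$. By Lemma 9, $\gamma$ descends throughout $[s,s_+]$, so $s_+$ precedes the end of the subarc. Take $s_+$ as the new origin, and let $t_*$ be the time of first return to its height. ∎

## 5. Proof of Theorem 1(2)

Let $\gamma$ be a minimizer that is not a graph. We must show that $P\ge ce^{\pi/(2\eta)}$.

### 5.1 The range $\eta>\eta_0$

It suffices to prove $P\ge c$. The curve has both horizontal and vertical tangents. So, within one period, it has a subarc on which $\theta$ changes by $\pi/6$ while the angle between the tangent line and the horizontal stays in $[\pi/6,\pi/3]$.

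On this subarc $x$ and $y$ are strictly monotone. Hence no two of its contact points have abscissas congruent modulo $P$, and its contact length is at most $2P$. Its free length and its bending energy are each at most $E\le P$. Cauchy–Schwarz gives $(\pi/6)^2\le3P^2$.

### 5.2 A chord–arc inequality for $\eta\le\eta_0$

Use the arc of Lemma 10. For $0<t\le t_*$ write
$$\gamma(t)-\gamma(0)=\rho\,(\cos\beta,\sin\beta),\qquad \beta\in(-\pi/2,0],$$
and put $\delta=\beta-\theta(0)$ and $\chi=\theta-\beta$. Then $\delta(0+)=0$, $\delta\le\pi/2$, $\chi<\pi$, and
$$\rho'=\cos\chi,\qquad\rho\,\delta'=\sin\chi.$$
Since $\gamma$ avoids the disc tangent at $\gamma(0)$,
$$\rho\ge\frac2\eta\sin\delta\ge\frac\delta\eta\qquad\text{whenever }\delta\ge0.\tag{9}$$

Call $t$ a *record time* if $\delta(t)\ge\delta(u)$ for all $u\in(0,t]$. At a record time, $\chi\ge0$ and the chord from $\gamma(0)$ to $\gamma(t)$ lies above $\gamma[0,t]$. In particular the chord lies in $\{y\ge\psi\}$.

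**Lemma 11.** *There are absolute constants $K_1,C_1\ge1$ such that, at every record time with $\delta(t)\ge K_1\eta$,*
$$\alpha t\le\rho(t)+C_1\delta(t)^2.\tag{10}$$

*Proof.* We choose absolute constants in the order $K_0\ge2M$, $\delta_0\in(0,1)$, $C_1$, $K_1\ge2K_0$. If $\delta(t)\ge\delta_0$, then (10) follows from Lemma 7. This includes $t=t_*$.

*Step 1: record times with $2K_0\eta\le\delta<\delta_0$ and $\chi\le\delta$.* Use positively oriented orthonormal coordinates $(X,Y)$ in which $\gamma(0)=(0,0)$ and $\gamma(t)=(\rho,0)$. Since $\cos\beta\ge\sin\delta\ge K_0\eta$, every point of the segment
$$\{Y=K_0\eta,\ 1\le X\le\rho-1\}$$
lies vertically above the chord in the original coordinates. So this segment lies above the substrate. By (9), $\rho\ge4M$. We connect the segment to $\gamma$ at both ends.

Apply Lemma 9 at $t$, obtaining a disc $D$ and a parameter $t_+$. Write $\gamma(t_+)=(\rho+\xi,Y_0)$, and let $p$ be the slope of $\gamma$ there in the new coordinates. Then
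$$0\le\xi\le t_+-t\le M,\qquad -C\eta\le p\le C\delta,\qquad |Y_0-p\xi|\le C\eta,$$
with $C$ independent of $K_0$. If $\delta_0$ is small, $\overline D$ contains all points $(\rho+\xi-z,Y)$ with
$$0\le z\le2M,\qquad Y_0-pz+\eta z^2\le Y\le1.$$

Let $Y(z)=Y_0-pz+z^2w(z)$, with $w$ affine, be the cubic satisfying $Y(2M)=K_0\eta$ and $Y'(2M)=0$. Direct computation gives
$$4M^2w(2M)=K_0\eta+p(2M-\xi)+O(\eta),\qquad 4M^2w(0)=3K_0\eta+p(4M-3\xi)+O(\eta).$$
For $K_0$ large, $w\ge\eta$ on $[0,2M]$. Also $|Y|+|Y'|+|Y''|\le C\delta$. So the cubic lies in $\overline D$ and joins the segment tangentially to $\gamma$ at $t_+$. At $\gamma(0)$ we use the mirror construction, with $\xi=Y_0=0$ and $p=\tan\delta$.

The resulting arc has $W\le\rho+\xi+C\delta^2$. To apply (1) we need $t_+\le L$. The chord is steep, so $x(t)-x(0)\le t/2$. Hence $t/2\le L-P$, and $t_+\le2\eta^2P+M<L$ by (8). Thus
$$\alpha(t+\xi)\le\rho+\xi+C\delta^2.$$
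Since $(1-\alpha)\xi\le C\delta^2$, this proves (10) in the present case and fixes $C_1$.

*Step 2: record times with $\chi>\delta\ge K_1\eta$.* Let $t'$ be the first later time at which $\chi=\delta$, or $t_*$ if there is none. On $(t,t')$ we have $\delta<\chi<\pi$, so $\delta$ increases. Thus $t'$ is a record time, and (10) holds there by the cases already treated. On $(t,t')$ we have $\rho\ge K_1$ by (9), and so
$$\frac{d}{du}\big(\alpha u-\rho-C_1\delta^2\big)=1-\cos\chi-\frac{\eta^2}2-\frac{2C_1\delta\sin\chi}\rho\ge\chi^2\Big(\frac2{\pi^2}-\frac1{2K_1^2}-\frac{2C_1}{K_1}\Big).$$
This is nonnegative for $K_1$ large. Hence (10) holds at $t$. ∎

### 5.3 Exponential growth

Let $k_*=\delta(t_*)/\eta$, so that $\frac\pi{2\eta}-M\le k_*\le\frac\pi{2\eta}$. For $0<k\le k_*$, let $t_k$ be the first time at which $\delta=k\eta$. This is a record time, and $t_{k_*}=t_*$. Put
$$\rho_k=\rho(t_k),\qquad a(k)=\int_0^k\rho_j\,dj.$$
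By (9), $\rho_k\ge k$ and $a(k)\ge k^2/2$. The one-dimensional area formula gives
$$\eta\,a(k)\le\int_0^{t_k}\rho\,|\delta'|\,dt=\int_0^{t_k}|\sin\chi|\,dt.\tag{11}$$
For $k\ge K_1$, Lemma 11 gives
$$\alpha t_k\le\rho_k+C_1\eta^2k^2,\tag{12}$$
and in particular $t_k\le C\rho_k$.

We first show that $a$ grows at least cubically. By (11), Cauchy–Schwarz, $\sin^2\chi\le2(1-\cos\chi)$ and (12),
$$\eta^2a(k)^2\le2t_k(t_k-\rho_k)\le C\eta^2\rho_k(\rho_k+k^2).$$
Since $a(k)\ge k^2/2$, this forces $\rho_k\ge ck^2$. Therefore
$$a(k)\ge c\,(k^3-K_1^3).\tag{13}$$

Next, integrate $1\ge\alpha\cos\chi+\sqrt{1-\alpha^2}\,|\sin\chi|$ and use (11):
$$t_k\ge\alpha\rho_k+\sqrt{1-\alpha^2}\,\eta\,a(k).$$
Combine this with (12), noting that $\eta^2/2\le1-\alpha^2\le\eta^2$. We obtain
$$\rho_k\ge\alpha\,a(k)-2C_1k^2\qquad(K_1\le k\le k_*).\tag{14}$$
As $a'(k)=\rho_k$ a.e. and $\alpha\ge1/2$, it follows that for $K_1\le k_1\le k_*$,
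$$e^{-\alpha(k_*-k_1)}a(k_*)\ge a(k_1)-2C_1\int_{k_1}^\infty k^2e^{-\alpha(k-k_1)}\,dk\ge a(k_1)-Ck_1^2.$$
By (13), the right side is at least $1$ for a suitable absolute constant $k_1$. We have $k_1\le k_*$ if $\eta_0$ is small. Since $\alpha k_*\ge\pi/(2\eta)-C$, we get $a(k_*)\ge ce^{\pi/(2\eta)}$. Finally, Lemma 10 and (14) give
$$P\ge\rho(t_*)\ge ce^{\pi/(2\eta)}-C\eta^{-2}.$$
For $\eta_0$ small the last term is absorbed. This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

Let $\varphi=\arctan(1/12)<1/12$, and let $\gamma$ be a minimizer. If $\gamma$ has no contact point, then $E\le P$ forces it to be a horizontal line. So assume it has one. At every contact point, the tangent line makes an angle at most $\varphi$ with the horizontal.

A *free arc* is a maximal arc with no contact point in its interior. Call a free arc *bad* if it has a vertical tangent. We must show that there are no bad arcs.

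**Step 1. On a free arc that is not bad, the tangent line is within $3\varphi$ of the horizontal.**

Orient the arc so that $|\theta|<\pi/2$. By symmetry it suffices to exclude $\theta_m:=\max\theta\ge3\varphi$. Such a maximum is attained in the interior.

The arc solves the elastica equation $2\kappa''+\kappa^3-\kappa=0$. Hence $(1-\kappa^2)T-2\kappa'n$ is constant, where $T,n$ are the unit tangent and normal. At the maximum, $\kappa=0$ and $\mu:=-2\kappa'>0$, since $\kappa'=0$ would imply $\kappa\equiv0$. Taking the scalar product with $T$ gives
$$\kappa^2=g(\theta_m-\theta),\qquad g(u)=1-\cos u+\mu\sin u.$$
So $\theta$ is strictly monotone on each side of the maximum. Its end values lie in $[-\varphi,\varphi]$, and therefore
$$\int\sin(\theta-\varphi)\,ds\ge2\int_{-\varphi}^{3\varphi}\frac{\sin(\theta-\varphi)}{\sqrt{g(\theta_m-\theta)}}\,d\theta>0.$$
For the last inequality, pair $\theta$ with $2\varphi-\theta$, and note that $g(u')<g(u)$ when $0\le u'<u$ and $u+u'<\pi$.

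Thus the chord of the arc has slope greater than $\tan\varphi$. This is impossible, because both endpoints lie on the substrate.

**Step 2. Each bad arc can be traded for a cheaper arch.**

Let $\Gamma$ be a bad arc, and let $\tau$ be the taut string between its endpoints. The slopes of $\tau$ are at most $\tan\varphi$ in absolute value. So for the norm $N(v)=\max_{|u|\le\varphi}|v\cdot(\cos u,\sin u)|$, Lemma 5(a) gives $\int_\Gamma N(T)\ge|\tau|$. Applying (2) to $\kappa^2+1-N(T)$ on both sides of a vertical tangent, we find
$$W(\Gamma)\ge|\tau|+4\int_0^{\pi/2-\varphi}\sqrt{1-\cos u}\,du=|\tau|+8\sqrt2\Big(1-\cos\big(\tfrac\pi4-\tfrac\varphi2\big)\Big)>|\tau|+2.9.$$
In particular, the number $m$ of bad arcs per period is finite. Suppose $m\ge1$.

Take the part of the upper boundary of the $1$-neighbourhood of $\tau$ on which $|\theta|\le1/6$. It is a concave $C^{1,1}$ graph with length $|\tau|+1/3$ and $B\le1/3$. Lower it by a distance slightly less than $1$. It remains strictly above $\tau$. Its endpoints now lie below the substrate, because
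$$1-\cos\tfrac16=\tan\tfrac1{12}\,\sin\tfrac16>\tan\varphi\,\sin\tfrac16.$$
Cut it where it first meets the substrate on each side of $\tau$, and call the result an *arch*. The arch has energy at most $|\tau|+2/3$. The interior of its $x$-interval contains the closed $x$-interval of $\tau$.

**Step 3. Pasting.**

By Step 1, the nondegenerate arcs of $\gamma$ between consecutive bad arcs are graphs, possibly traversed backwards. Together with the arches, they give at most $2m$ functions $v_j\in H^2(a_j,b_j)$ per period, with these properties:

* $v_j\ge\psi$, with equality at $a_j$ and $b_j$;
* $|v_j'|\le\tan3\varphi$;
* the periodic translates of the open intervals $(a_j,b_j)$ cover $\mathbb R$;
* their total energy is at most $E[\gamma]-(2.9-2/3)m$.

We paste parts of them into a $P$-periodic graph with at most $2m$ corners per period, all *convex* (the slope jumps upwards). We use the following fact: a $C^1$ function that is nonnegative at the left end of an interval and nonpositive at the right end has a zero at which its derivative is nonpositive.

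If some $b_j-a_j>P$, apply this fact to $v_j(x+P)-v_j(x)$ on $[a_j,b_j-P]$. At the resulting zero $x$, extend $v_j|_{[x,x+P]}$ periodically.

Otherwise, take a minimal periodic subcover, ordered so that $a_j<a_{j+1}<b_j\le a_{j+2}$. Apply the fact to $v_j-v_{j+1}$ on each overlap, and switch from $v_j$ to $v_{j+1}$ at the resulting zero.

**Step 4. Each convex corner can be removed at cost less than $1$.**

Let $x_0$ be a maximum point of the pasted function, and let $x_1\in(x_0,x_0+P)$ be a corner. For each $\xi\in[x_0,x_0+P]$, lower a unit disc with centre on the line $x=\xi$ until it touches the graph. All contact abscissas lie in $[x_0,x_0+P]$, since the endpoints are maximum points.

The values of $\xi$ with a contact abscissa at most $x_1$ form a nonempty closed set. So do those with a contact abscissa at least $x_1$. These two sets cover the interval, so some disc has contacts of both kinds.

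A disc cannot touch a convex corner from above. Hence these contacts are tangential and lie strictly on either side of $x_1$. Replace the graph between them by the lower circular arc. This removes the corner, keeps the curve above $\psi$, and preserves the slope bound. The arc has angle at most $6\varphi$, so its energy is at most $12\varphi<1$.

After at most $2m$ such replacements we obtain an admissible curve with energy at most
$$E[\gamma]-\big(2.9-\tfrac23-2\big)m<E[\gamma].$$
This contradicts minimality. So $m=0$, and $\gamma$ is a graph.

The last assertion of Theorem 2 follows from $\|\psi'\|_\infty\le\frac12\|\psi''\|_\infty$ for $1$-periodic $\psi$. ∎

## References

1. T. Miura, *Overhanging of membranes and filaments adhering to periodic graph substrates*, Physica D 355 (2017); arXiv:1612.08532.
2. T. Miura, *Singular perturbation by bending for an adhesive obstacle problem*, Calc. Var. Partial Differential Equations 55 (2016); arXiv:1502.04212.
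3. T. Kemmochi, *Numerical analysis of elastica with obstacle and adhesion effects*, arXiv:1604.03400.
4. M. Müller, *An Alt–Caffarelli problem for elastic graphs*, arXiv:2610.34447.
5. F. Dayrens, S. Masnou, M. Novaga, *Existence, regularity and structure of confined elasticae*, ESAIM Control Optim. Calc. Var. 24 (2018), 25–43.
6. M. Müller, K. Yoshizawa, *A nongraphical obstacle problem for elastic curves*, arXiv:2504.05927.
7. L. Slavin, V. Vasyunin, *Sharp results in the integral-form John–Nirenberg inequality*, Trans. Amer. Math. Soc. 363 (2011).
8. T. Miura, *Elastic curves and phase transitions*, Math. Ann. 376 (2020); arXiv:1710.05890.
9. A. Dall'Acqua, M. Novaga, A. Pluda, *Minimal elastic networks*, Indiana Univ. Math. J. 69 (2020).
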